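# Semirandom Planted Cliques of Size √n against Almost Fully Adaptive Adversaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the semirandom planted clique problem, a $k$-clique is joined to the other vertices of an $n$-vertex graph by independent random edges. An adversary then chooses all remaining edges. The best known polynomial-time algorithm, due to Guruswami and Wang, needs $k=\Omega(\sqrt{n\log n})$, whereas $k=\Omega(\sqrt n)$ suffices in a purely random graph.

We reach $k\ge\varepsilon\sqrt n$, for every constant $\varepsilon>0$, under either of two restrictions on the adversary. Our first algorithm lets the adversary see the random edges of all clique vertices *except one*. Our second algorithm lets it use *any* $k^3/\log^{(j)}n$ bits of information about the random edges, where $\log^{(j)}$ is any fixed iterated logarithm. For $k=\Theta(\sqrt n)$, these edges contain only $\Theta(k^3)$ bits in total. Both algorithms output a polynomial-size list that contains the planted clique.

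The first algorithm reuses one neighborhood on disjoint blocks of vertices. The second plants a random number of decoy cliques and then solves a convex program. The case of a completely unrestricted adversary at $k=\Theta(\sqrt n)$ remains open.

## 1 Introduction

Finding a clique planted in a random graph is a basic problem in average-case complexity and a standard abstraction of community detection. A planted $k$-clique in $G(n,1/2)$ can be found in polynomial time when $k\ge\varepsilon\sqrt n$, for any constant $\varepsilon>0$ [AKS98]. No such algorithm is known for $k=o(\sqrt n)$. The classical algorithms rely on the whole graph being random, including the edges that have nothing to do with the clique.

Feige and Kilian [FK01] proposed to let an adversary choose those edges. We study the version of their model used in [CSV17, Ste17, BBKS24, GW25]. A set $S$ of $k$ vertices in $V=[n]$ is made a clique. Each pair in the *cut* $S\times(V\setminus S)$ becomes an edge independently with probability $1/2$. The adversary then chooses the *background*, which is the graph $H$ induced on $V\setminus S$. Since $H$ may contain other $k$-cliques, the goal is *list recovery*: given the graph and $k$, output a list of $k$-cliques that contains $S$. In particular, this finds a $k$-clique.

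A sequence of works lowered the required clique size from about $n^{2/3}$ [CSV17, MMT20] to $n^{1/2+\delta}$ [BKS23], then to $O(\sqrt n\log^2n)$ [BBKS24], and most recently to $O(\sqrt{n\log n})$ [GW25]. The question behind these works was raised, in slightly different forms, by Steinhardt [Ste17] and Feige [Fei21]: *can the $\sqrt n$ threshold of the random model be reached when the background is adversarial?* We show that it can, as soon as a very small part of the randomness is kept from the adversary.

### 1.1 Our Results

Let $M\in\{\pm1\}^{S\times(V\setminus S)}$ record the cut, and let $M_u$ be its row for $u\in S$. An adversary is specified by a joint distribution of $(M,H)$ in which $M$ is uniform. We never limit its computational power.

Call $u\in S$ *unseen* if $M_u$ is independent of the pair consisting of $H$ and all other rows of $M$. That is, the adversary may inspect every random edge except those at $u$.

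**Theorem 1.1.** *Fix $\varepsilon\in(0,1]$. Suppose that $k\ge\varepsilon\sqrt n$ and that some clique vertex is unseen. There is a randomized algorithm, running in time $n^{O(\log(2/\varepsilon))}$, that outputs a list of $k$-cliques containing $S$ with probability at least $0.99$ for all large $n$. It does not need to know which vertex is unseen.*

Our second result lets the background depend on all rows, and bounds only the mutual information $I(H;M)$. We write $\log^{(j)}$ for the $j$-fold iterated natural logarithm.

**Theorem 1.2.** *Fix $\varepsilon\in(0,1]$ and an integer $j\ge1$. Suppose that $k\ge\varepsilon\sqrt n$ and*
$$I(H;M)\le k^3/\log^{(j)}n .$$
*There is a randomized algorithm, running in time $n^{O(j+\log(2/\varepsilon))}$, that outputs a list of $k$-cliques containing $S$ with probability $1-o(1)$.*

For example, let $k=\Theta(\sqrt n)$, so that the cut consists of $\Theta(n^{3/2})$ random bits. The adversary may compute an arbitrary summary of the cut of length $n^{3/2}/\log\log\log n$, and build any background from that summary. The two theorems are incomparable: the adversary of Theorem 1.1 may know almost the whole cut, and the adversary of Theorem 1.2 may know something about every row.

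Both theorems cover the background $G(n-k,1/2)$. Reaching $k=o(\sqrt n)$ in either one would therefore improve on [AKS98] in the purely random model. To our knowledge, no published algorithm reaches $k=O(\sqrt n)$ in this model, even for a background fixed before the cut is drawn.

Since $I(H;M)\le kn$ always holds, the hypothesis of Theorem 1.2 is automatic once $k\ge\sqrt{n\log^{(j)}n}$. For the same reason, replacing $\log^{(j)}n$ by any constant would handle all adversaries at $k=O(\sqrt n)$.

**What we do not prove.** We do not settle the question for unrestricted adversaries at $k=\Theta(\sqrt n)$. We also do not allow the adversary to delete cut edges, which the original model of [FK01] permits. Our lists have polynomial size, whereas [BBKS24, GW25] obtain lists of size $(1+o(1))n/k$ for their larger values of $k$.

### 1.2 Our Techniques

Both algorithms first compute a *hint*: a vector $w$ with $\|w\|\le1$ for which $\langle w,\mathbf 1_S\rangle$ tends to infinity. The normalized all-ones vector achieves only $k/\sqrt n$, which is a constant. Following [BBKS24], we can guess a few clique vertices and compare each neighborhood with the product of their rows. We show that a constant number of such guesses raises the strength of a hint exponentially, against any adversary. A hint of strength $\log^{(j)}n$ can thus be completed with $O(j)$ guesses. The difficulty is to get from constant to growing strength with $O(1)$ guesses.

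For Theorem 1.1 we guess the unseen vertex and use its row repeatedly. We split the vertices into blocks of geometrically decreasing size. The candidates that survive in one block, weighted by the guessed row, are used to filter the next block. Each step reads new coordinates of the row, so its noise is independent of all earlier steps.

For Theorem 1.2 no row need be independent of the background, and we proceed differently. A convex program splits the adjacency matrix into a part of small spectral norm and a remainder, whose rows are the candidate hints. The rows of $S$ in the remainder have total cost at most the increase in the optimum caused by adding $S$ to the background.

This increase may be large. We therefore first add a random number of *decoy* cliques, each attached to the graph exactly as $S$ is. If the background is fixed in advance, then $S$ is exchangeable with one more decoy. The expected increases telescope, and $S$ pays only a $k/n$ share of the cost of $n/k$ decoys. Talagrand's convex distance inequality then makes the failure probability as small as $\exp(-\Omega(k^3/\log^{(j)}n))$. This is small enough to absorb the adversary's information.

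### 1.3 Related Work

The closest works are those of Błasiok, Buhai, Kothari and Steurer [BBKS24] and of Guruswami and Wang [GW25]. Testing against products of rows is due to [BBKS24]. Both papers analyze this test through restricted isometry properties; we use convex concentration instead. The algorithms of [MMT20, BKS23] need larger cliques but tolerate deletions in the cut. Steinhardt [Ste17] showed that lists of size $O(n/k)$ are impossible when $k=o(\sqrt n)$.

Filtering repeatedly on fresh blocks of vertices was used for the random model by Dekel, Gurel-Gurevich and Peres [DGP14]. Mardia [Mar21] used such filters with $O(\log^*n)$ levels. Passing to the common neighborhood of a few guessed vertices is from [AKS98].

Our convex program is in the spirit of robust matrix decompositions [XCS10, CSV17]. Comparing an optimum with a solution modified on $S$ also underlies [MMT20]. The decoys resemble the random perturbations of follow-the-perturbed-leader [KV05] and the knockoff variables of [BC15]. Converting small mutual information into a small failure probability is standard; see, e.g., [BMNSY18].

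## 2 Preliminaries

For a graph $F$, let $A_F$ be its $\pm1$ adjacency matrix, with $+1$ on edges and on the diagonal. We write $G$ for the input graph, $A=A_G$, and $A_x$ for row $x$ of $A$. The column of $M$ indexed by $x\notin S$ is $M^x$. The symbol $\odot$ denotes the entrywise product, $\|\cdot\|$ the Euclidean or spectral norm, and $\|\cdot\|_F$ the Frobenius norm. Information is measured in nats. We assume throughout that $n$ is large in terms of $j$ and $\varepsilon$.

We use the Chernoff and Hoeffding bounds and the following three facts.

**Fact 2.1** (see [Ver18, §4.4]). *There is an absolute constant $K\ge1$ with the following property. Let $N$ be a symmetric matrix of order at most $2n$ whose entries on and above the diagonal are independent, each being either zero or a uniform sign. Then $\mathbb E\|N\|\le K\sqrt n$, and $\|N\|\le K\sqrt n$ with probability $1-o(1)$.*

**Fact 2.2** ([BLM13, Theorem 6.10]). *Let $f$ be convex and $L$-Lipschitz on $[-1,1]^m$, and let $X$ be uniform on $\{\pm1\}^m$. Then $\Pr[f(X)\ge\mathbb Ef(X)+s]\le e^{-s^2/(8L^2)}$ for all $s>0$.*

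For a nonempty set $\mathcal A\subseteq\{\pm1\}^m$, the *convex distance* $d_T(x,\mathcal A)$ is the minimum, over probability distributions $\nu$ on $\mathcal A$, of the Euclidean norm of the vector $\big(\Pr_{x'\sim\nu}[x'_e\ne x_e]\big)_{e\in[m]}$.

**Fact 2.3** ([Tal95]). *For uniform $X$ and $s>0$, we have $\Pr[X\in\mathcal A]\cdot\Pr[d_T(X,\mathcal A)\ge s]\le e^{-s^2/4}$.*

**Lemma 2.4.** *Let $X,Y$ be discrete random variables. Suppose an event has probability at most $e^{-s}$, with $s>0$, under the product of their marginals. Then it has probability at most $(I(X;Y)+1)/s$ under their joint law.*

*Proof.* Let $p$ and $q\le e^{-s}$ be its probabilities under the joint and product laws. By data processing,
$$I(X;Y)\ge p\log\frac pq+(1-p)\log\frac{1-p}{1-q}\ge ps-\log 2.\qquad\blacksquare$$

We fix an absolute constant $C$ that is sufficiently large in terms of $K$.

## 3 Basic Operations on Semirandom Graphs

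This section gives the operations shared by our two algorithms. Except in Lemma 3.6, we assume $k\ge C\sqrt n$.

A *seed* is a tuple $\sigma=(u_0,\dots,u_5)\in V^6$. Its vector is $g_\sigma=A_{u_0}\odot\cdots\odot A_{u_5}$. For the analysis, fix a partition $S=S_1\cup S_2$ with both parts of size at least $k/3$. In a *random true seed*, the six vertices are independent, $u_0$ is uniform in $S_1$, and $u_1,\dots,u_5$ are uniform in $S_2$. The vector of a true seed equals $1$ on $S$. For $a\in\mathbb R^{V\setminus S}$, the inner product $\langle a,g_\sigma\rangle$ is taken over $V\setminus S$.

**Definition 3.1.** The cut $M$ is *typical* if the following hold, where $\sigma$ is a random true seed.

* (T1) $\|M\|\le K\sqrt n$.
* (T2) $|\langle M^x,\mathbf 1_S\rangle|\le k/4$ for every $x\notin S$.
* (T3) $\mathbb E_\sigma\langle a,g_\sigma\rangle^2\le2\|a\|^2$ for every $a\in\mathbb R^{V\setminus S}$.
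* (T4) For every nonzero $a\in\{0,\pm1\}^{V\setminus S}$ and every integer $\beta\in[1,n]$,
$$\Pr_\sigma\big[\,|\langle a,g_\sigma\rangle|\ge(\beta+1)\|a\|\,\big]\le2e^{-\beta^2/2}+n^{-1/5}.$$

These conditions do not involve the background.

**Lemma 3.2.** *The cut is typical with probability $1-o(1)$.*

*Proof.* Condition (T1) follows from Fact 2.1, and (T2) from Hoeffding's inequality.

Let $h=M_{u_1}\odot\cdots\odot M_{u_5}$. For distinct $y,z\notin S$,
$$\mathbb E_\sigma[h_yh_z]=\Big(\frac1{|S_2|}\sum_{v\in S_2}M_{vy}M_{vz}\Big)^5 .$$
By Hoeffding's inequality and a union bound, with probability $1-o(1)$ all these averages have absolute value at most $n^{-1/5}$. Then $\mathbb E_\sigma[hh^\top]$ has unit diagonal and off-diagonal entries of absolute value at most $1/n$. Hence
$$\mathbb E_\sigma\langle a,h\rangle^2\le2\|a\|^2\quad\text{for all }a.\tag{1}$$
Applying (1) to $a\odot M_{u_0}$ gives (T3).

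For (T4), condition on rows in $S_2$ for which (1) holds. Fix $\beta$ and a vector $a$ with $m=\|a\|^2$ nonzero entries. Put $\psi(z)=\max(|z|-\beta,0)$. For $X\in[-1,1]^{S_1\times(V\setminus S)}$ define
$$f(X)=\frac1{|S_1|}\sum_{u\in S_1}\mathbb E_\sigma\,\psi\Big(\frac{\langle a\odot X_u,h\rangle}{\sqrt m}\Big).$$
This function is convex. By (1) and the Cauchy–Schwarz inequality,
$$|f(X)-f(X')|\le\frac1{|S_1|}\sum_{u\in S_1}\frac{\sqrt2\,\|X_u-X'_u\|}{\sqrt m}\le\sqrt{\frac6{mk}}\;\|X-X'\|_F .$$
For a uniform sign matrix $X$, Hoeffding's inequality gives
$$\mathbb Ef(X)\le\int_\beta^\infty2e^{-z^2/2}\,dz\le2e^{-\beta^2/2}.$$
By Fact 2.2 and $k\ge\sqrt n$, the value $f(X)$ exceeds its mean by $n^{-1/5}$ with probability at most $\exp(-mn^{1/10}/48)$. For each $m$ there are at most $n(2n+1)^m$ pairs $(a,\beta)$, so the total failure probability is $o(1)$.

Finally, take $X$ to be the rows of $M$ in $S_1$. The probability in (T4) is at most $f(X)$, because $\psi(z)\ge1$ when $|z|\ge\beta+1$. ∎

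For a true seed $\sigma$, a vertex $x$, and $w\in\mathbb R^V$, we split
$$\langle A_x\odot w,g_\sigma\rangle=\langle A_x|_S,w|_S\rangle+\big\langle(A_x\odot w)|_{V\setminus S},\,g_\sigma\big\rangle.$$
We call the two terms the *signal* and the *noise*. The signal equals $\langle w,\mathbf 1_S\rangle$ if $x\in S$, and $\langle M^x,w|_S\rangle$ otherwise. By (T1), for all $z\in\mathbb R^S$ and $s>0$,
$$\big|\{x\notin S:|\langle M^x,z\rangle|\ge s\}\big|\le K^2n\|z\|^2/s^2.\tag{2}$$

A *hint of strength $\ell$* is a vector $w$ with $\|w\|\le1$ and $\langle w,\mathbf 1_S\rangle\ge\sqrt\ell$. A set $U\subseteq V$ has *quality $r$* if $|U\cap S|\ge k/2$ and $|U|\le k^2/(1024r)$.

**Filter.** Given $w$, $\ell$ and a seed $\sigma$, this operation returns
$$U=\{x\in V:\langle A_x\odot w,g_\sigma\rangle\ge\sqrt\ell/2\}.$$

**Lemma 3.3.** *Let the cut be typical and $192\le\ell\le n^{1/5}$. If $w$ is a hint of strength $\ell$, then for some seed, Filter returns a set of quality $\ell$.*

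*Proof.* Call $x$ *noisy* if its noise has absolute value at least $\sqrt\ell/4$. By (T3), each vertex is noisy for a random true seed with probability at most $32/\ell$. By two applications of Markov's inequality, some true seed has at most $96n/\ell$ noisy vertices, of which at most $96k/\ell\le k/2$ lie in $S$.

Every non-noisy vertex of $S$ belongs to $U$. A non-noisy vertex of $U\setminus S$ has signal at least $\sqrt\ell/4$. By (2), there are at most $16K^2n/\ell$ such vertices. Thus
$$|U|\le k+(96+16K^2)\,n/\ell\le k^2/(1024\ell).\qquad\blacksquare$$

**Amplify.** Given a set $U$ and five seeds, this operation returns the set $U'$ of all $x\in V$ such that $\langle A_x\odot\mathbf 1_U,g_\sigma\rangle\ge k/4$ for at least three of the seeds.

**Lemma 3.4.** *Let the cut be typical, and let $U$ have quality $r$ with $2\le r\le n^{1/5}$. For some five seeds, $U'$ has quality $\min(e^r,n^{1/5})$. If $r\ge\log n$, the same seeds give $|U'\triangle S|\le k/10$.*

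*Proof.* For a vertex $x$, let $a=(A_x\odot\mathbf 1_U)|_{V\setminus S}$. Then $k/8\ge4\sqrt r\,\|a\|$. Apply (T4) with $\beta=\lceil2\sqrt r\,\rceil$. It shows that the noise has absolute value at least $k/8$ with probability at most
$$\delta=2e^{-2r}+n^{-1/5}<1/10 .$$

Draw five independent random true seeds. Call $x$ *misled* if its noise is this large for at least three of them. This has probability at most $10\delta^3$. So for some choice of seeds at most $30\delta^3n$ vertices are misled, of which at most $30\delta^3k$ lie in $S$.

Vertices of $S$ have signal at least $k/2$, so they belong to $U'$ unless they are misled. A vertex of $U'\setminus S$ that is not misled has signal at least $k/8$. By (2), there are at most $64K^2n/k\le k/20$ such vertices. Therefore
$$|S\setminus U'|\le30\delta^3k,\qquad|U'\setminus S|\le k/20+30\delta^3n.\tag{3}$$
Since $30\delta^3\le\delta$, we get $|U'\cap S|\ge k/2$ and
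$$\frac{1024|U'|}{k^2}\le\frac{2048}k+\frac{1024\,\delta}{C^2}\le\frac{e^{-2r}+n^{-1/5}}2\le\max(e^{-r},n^{-1/5}).$$
If $r\ge\log n$, then $\delta\le2n^{-1/5}$ and $30\delta^3n\le240n^{2/5}=o(k)$. In this case (3) gives the last claim. ∎

**Complete.** Given $w$ and $j$, set $\ell=\lceil\log^{(j)}n\rceil$. Apply Filter once and then Amplify $j$ times, trying all choices of seeds. For each resulting set $U$, form $\{x:\langle A_x,\mathbf 1_U\rangle\ge k/2\}$, and output it if it is a $k$-clique.

**Lemma 3.5.** *Complete runs in time $n^{O(j)}$. If the cut is typical and $w$ is a hint of strength $\lceil\log^{(j)}n\rceil$, its output contains $S$, for every background.*

*Proof.* There are $n^{6+30j}$ choices of seeds. By Lemmas 3.3 and 3.4, for one of these choices the set obtained after $i\le j-1$ amplifications has quality $\log^{(j-i)}n$. The last amplification then gives $|U\triangle S|\le k/10$.

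For this set, $\langle A_x,\mathbf 1_U\rangle\ge9k/10$ when $x\in S$. By (T2), $\langle A_x,\mathbf 1_U\rangle\le k/4+k/10$ when $x\notin S$. ∎

**Restrict.** This operation reduces the case $k\ge\varepsilon\sqrt n$ to the case $k\ge C\sqrt n$. Let $t=\lceil\log_2(8C^2/\varepsilon^2)\rceil$. For every $t$-clique $Q$, run a given algorithm with clique size $k-t$ on the graph $G_Q$ induced by the common neighbors of $Q$. Add $Q$ to each clique it returns.

**Lemma 3.6.** *Let $k\ge\varepsilon\sqrt n$, fix $Q\subseteq S$ of size $t$, and condition on the rows $M_Q$. Then $G_Q$ is a semirandom instance with clique $S\setminus Q$, and the following hold.*

1. *With probability $1-o(1)$ over $M_Q$, its number $n'$ of vertices satisfies $k-t\ge C\sqrt{n'}$.*
2. *A vertex of $S\setminus Q$ that is unseen in $G$ is unseen in $G_Q$.*
3. *The mutual information between its background and its cut, averaged over $M_Q$, is at most $I(H;M)$.*

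*Proof.* The rows $M_Q$ determine the vertex set of $G_Q$, and the other rows remain uniform. By the Chernoff bound, $n'\le k+2n/2^t$ with probability $1-o(1)$. Then $C^2n'\le C^2k+k^2/4\le(k-t)^2$.

The second claim follows from the definition of an unseen vertex. For the third, the average is at most $I(H;M_{S\setminus Q}\mid M_Q)$ by data processing, and this is at most $I(H;M)$ by the chain rule. ∎

## 4 The Algorithm Based on a Single Neighborhood

In this section we prove Theorem 1.1. We first treat the case $k\ge C\sqrt n$.

### 4.1 Filtering on Disjoint Blocks

Let $D=\big\lceil\log_2\lceil\log n\rceil\big\rceil$ and $s_i=2^{-i}k/16$.

> **Algorithm 1: BlockFilter$(G,k)$**
>
> For every $u\in V$:
>
> 1. Independently place each vertex other than $u$ in block $V_i$ with probability $2^{-i}$, for $i\in[D]$, and in no block otherwise.
> 2. Set $U_1=V_1$. For $i=1,\dots,D-1$, set
> $$U_{i+1}=\{x\in V_{i+1}:\langle A_x\odot\mathbf 1_{U_i},A_u\rangle\ge2s_i\}.$$
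> 3. If $U_D\ne\emptyset$, run Complete on $w=\mathbf 1_{U_D}/\sqrt{|U_D|}$ with $j=1$.

**Theorem 4.1.** *If $k\ge C\sqrt n$ and some clique vertex is unseen, BlockFilter lists $S$ with probability at least $0.995-o(1)$. It runs in polynomial time.*

### 4.2 Analysis of BlockFilter

**Lemma 4.2.** *Suppose $u$ is unseen. With probability at least $0.995-o(1)$, the iteration for $u$ satisfies, for all $i\in[D]$,*
$$|U_i\cap S|\ge2^{-i}k/4\qquad\text{and}\qquad|U_i|\le k^2/(C\,8^i).\tag{4}$$

*Proof.* Condition on the blocks, on $H$, and on all rows of $M$ except $M_u$. The row $M_u$ is still uniform. With probability $1-o(1)$, the conditioned data have two properties:

* $|S\cap V_i|\ge2^{-i}k/2$ for all $i$;
* the matrix $M$ with row $u$ removed has norm at most $K\sqrt n$.

Assume both. The second property gives (2) for vectors supported on $S\setminus\{u\}$.

For $i=1$, (4) holds because $n\le k^2/(8C)$. Now reveal $M_u$ one block at a time. The set $U_i$ is determined by the coordinates in $V_1,\dots,V_{i-1}$. Suppose it satisfies (4). For $x\in V_{i+1}$, the tested quantity is
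$$\sum_{y\in U_i\cap S}A_{xy}+\sum_{y\in U_i\setminus S}A_{xy}M_{uy}.$$
In the second sum, the coefficients $A_{xy}$ are fixed and the signs $M_{uy}$ have not yet been revealed. Call $x$ *noisy* if this sum has absolute value at least $s_i$. By Hoeffding's inequality, this has probability at most
$$2\exp\big(-s_i^2/(2|U_i|)\big)\le\delta_i:=2\exp(-2^iC/512).$$
By Markov's inequality, except with probability $(8^{i+1}+2)\delta_i$, both of the following hold:

* at most $k^2/(2C8^{i+1})$ vertices are noisy;
* at most half of $S\cap V_{i+1}$ is noisy.

For $x\in S$, the first sum is $|U_i\cap S|\ge4s_i$. So every non-noisy vertex of $S\cap V_{i+1}$ passes, which gives the first bound in (4) for $i+1$.

A non-noisy $x\notin S$ can pass only if its first sum is at least $s_i$. By (2), there are at most $K^2nk/s_i^2\le256K^24^ik$ such vertices. Since $2^D=O(\log n)$,
$$|U_{i+1}|\le k+256K^24^ik+\frac{k^2}{2C8^{i+1}}\le\frac{k^2}{C8^{i+1}}.$$
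Finally, $\sum_{i\ge1}(8^{i+1}+2)\delta_i\le0.005$ because $C$ is large. ∎

**Proof of Theorem 4.1.** When (4) holds for $i=D$, the vector in Step 3 satisfies
$$\langle w,\mathbf 1_S\rangle^2=\frac{|U_D\cap S|^2}{|U_D|}\ge\frac{2^DC}{16}\ge\lceil\log n\rceil .$$
The theorem follows from Lemmas 3.2, 3.5 and 4.2. ∎

**Proof of Theorem 1.1.** Apply Restrict with BlockFilter. Consider a fixed $t$-set $Q\subseteq S$ that avoids the unseen vertex. By Lemma 3.6 and Theorem 4.1, the call for $Q$ lists $S\setminus Q$ with probability at least $0.995-o(1)$. There are at most $n^t$ calls, and $t=O(\log(2/\varepsilon))$. ∎

## 5 The Algorithm Based on Decoy Cliques

In this section we prove Theorem 1.2. Again we first treat $k\ge C\sqrt n$.

### 5.1 A Convex Program with Decoys

Set
$$\ell=\lceil\log^{(j)}n\rceil,\qquad\tau=k^2/\ell,\qquad\lambda=12n\tau/k,\qquad J=\lceil n/k\rceil .$$
These parameters stay the same for every graph considered below.

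Let $F$ be a graph. For $\theta\in[0,1]^{V(F)}$, write $\Theta=\operatorname{diag}(\theta)$. For a real matrix $Y$ indexed by $V(F)\times V(F)$, define
$$\operatorname{cost}_F(\theta,Y)=\|Y\|_F^2+\tau\sum_{x\in V(F)}(1-\theta_x)+\lambda\|\Theta A_F-Y\| .$$
Let $\operatorname{val}(F)$ be its minimum. Thus a row may be discarded at price $\tau$, and what is kept must be close to $Y$ in spectral norm. The choice $\theta=0$, $Y=0$ shows that $\operatorname{val}(F)\le\tau|V(F)|$. The cost is convex, so it can be minimized to additive error $1$ in polynomial time [GLS88].

To *add a decoy* to a graph, add a clique on $k$ new vertices. Join each new vertex to each existing vertex independently with probability $1/2$.

> **Algorithm 2: Decoy$(G,k,j)$**
>
> Repeat $\lceil\tau k\rceil$ times, independently:
>
> 1. Choose $i$ uniformly from $\{0,\dots,J-1\}$. Add $i$ decoys to $G$, obtaining $F$.
> 2. Find $(\theta,Y)$ with $\operatorname{cost}_F(\theta,Y)\le\operatorname{val}(F)+1$.
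> 3. For every $u\in V$ whose row $Y_u$ is nonzero, run Complete on $Y_u|_V/\|Y_u\|$ with parameter $j$.

**Theorem 5.1.** *If $k\ge C\sqrt n$, Decoy runs in time $n^{O(j)}$. It fails to list $S$ with probability at most*
$$o(1)+O\Big(\frac{(I(H;M)+1)\,\ell}{k^3}\Big).$$

### 5.2 Analysis of Decoy

Consider one repetition. Let $\xi$ denote its random choices, namely $i$ and the edges at the decoys. The graph $F$ has at most $2n$ vertices. Let $F^-$ be $F$ with the vertices of $S$ removed; this graph does not depend on $M$. Define
$$\Delta(H,M,\xi)=\operatorname{val}(F)-\operatorname{val}(F^-).$$

For a matrix $Y$, let $Y^S$ keep the entries that lie in a row or column of $S$, and set the others to zero. Passing to a submatrix does not increase the spectral norm. So restricting any $(\theta,Y)$ to $V(F^-)$ gives
$$\operatorname{cost}_F(\theta,Y)\ge\operatorname{val}(F^-)+\|Y^S\|_F^2+\tau\sum_{u\in S}(1-\theta_u).\tag{5}$$
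In particular, $\Delta\ge0$. We first show that a small $\Delta$ yields a hint.

**Lemma 5.2.** *If $\Delta+1\le\tau k/6$, then some vector in Step 3 is a hint of strength $\ell$.*

*Proof.* By (5), the computed solution satisfies
$$\sum_{u\in S}\|Y_u\|^2\le\frac{\tau k}6\qquad\text{and}\qquad\sum_{u\in S}\theta_u\ge\frac{5k}6.$$
Let $W=\Theta A_F-Y$. The cost is at most $2n\tau+1$, so $\|W\|\le(2n\tau+1)/\lambda\le k/3$. Since $A_F$ is all ones on $S\times S$,
$$\sum_{u\in S}\langle Y_u,\mathbf 1_S\rangle=k\sum_{u\in S}\theta_u-\mathbf 1_S^\top W\mathbf 1_S\ge\frac{5k^2}6-\frac{k^2}3=\frac{k^2}2 .$$
By Cauchy–Schwarz, $\sum_{u\in S}\|Y_u\|\le k\sqrt{\tau/6}$. Hence some nonzero row with $u\in S$ satisfies
$$\frac{\langle Y_u,\mathbf 1_S\rangle}{\|Y_u\|}\ge\frac{\sqrt6\,k}{2\sqrt\tau}\ge\sqrt\ell .$$
Restricting this row to $V$ preserves the inner product and does not increase the norm. ∎

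In the next three lemmas, $H$ is a fixed graph and $M$ is uniform.

**Lemma 5.3.** *For every $H$, we have $\mathbb E_{M,\xi}\,\Delta\le\tau k/48$.*

*Proof.* Let $\Phi_i$ be the expected value of $\operatorname{val}$ on $H$ with $i$ decoys added. Given $i$, the graph $F^-$ is $H$ with $i$ decoys. The set $S$ is a $k$-clique joined to all other vertices of $F$ by independent fair coins. Up to relabeling, $F$ is therefore distributed as $H$ with $i+1$ decoys. It follows that
$$\mathbb E\Delta=\frac1J\sum_{i=0}^{J-1}(\Phi_{i+1}-\Phi_i)=\frac{\Phi_J-\Phi_0}J .$$

To bound $\Phi_J$, extend an optimal solution for $H$ to the graph with $J$ decoys. Set $\theta=1$ on the decoys. Set $Y=1$ on each decoy's diagonal $k\times k$ block, and $Y=0$ on all other new entries. This adds $Jk^2$ to $\|Y\|_F^2$.

The new residual matrix is the old one, padded with zeros, plus $\Theta N$. Here $N$ holds the random signs of the pairs that touch a decoy and do not lie inside a single decoy. The graph has at most $2n$ vertices, so $\mathbb E\|\Theta N\|\le\mathbb E\|N\|\le K\sqrt n$ by Fact 2.1. Therefore
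$$\mathbb E\Delta\le k^2+\frac{\lambda K\sqrt n}J\le k^2+12K\tau\sqrt n\le\frac{\tau k}{48}.$$
The last step uses $\tau\ge96k$ and $k\ge1152K\sqrt n$. ∎

The function $\Delta$ need not be convex in $M$. It is nevertheless controlled by the convex distance.

**Lemma 5.4.** *Fix $H$, $\xi$ and $L\ge0$. Suppose that $\mathcal A=\{M':\Delta(H,M',\xi)\le L\}$ is nonempty. Then for every $M$,*
$$\sqrt{\Delta(H,M,\xi)}\le\sqrt L+2\sqrt2\;d_T(M,\mathcal A).$$

*Proof.* Let $\nu$ attain $d_T(M,\mathcal A)$. For $M'\in\mathcal A$, let $A'$ be the matrix of the graph with cut $M'$. Let $(\theta',Y')$ be optimal for that graph, and put $W'=\Theta'A'-Y'$. Let $\bar\theta,\bar Y,\bar W$ be the averages over $M'\sim\nu$. By convexity,
$$\Omega:=\|\bar Y\|_F^2+\tau\sum_x(1-\bar\theta_x)+\lambda\|\bar W\|\le\operatorname{val}(F^-)+L .$$

All the matrices $A'$ agree on $V(F^-)\times V(F^-)$. On that block we thus have $\bar W=\bar\Theta A_{F^-}-\bar Y$. As in (5), it follows that $\Omega\ge\operatorname{val}(F^-)+\|\bar Y^S\|_F^2$. Hence $\|\bar Y^S\|_F\le\sqrt L$.

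Now let $F$ be the graph with cut $M$, and put
$$E=\mathbb E_{M'\sim\nu}\big[\Theta'(A_F-A')\big].$$
Then $\bar\Theta A_F-(\bar Y+E)=\bar W$. The matrix $E$ is supported on the cut. For a cut pair $e$, each of its two entries has absolute value at most $2\Pr_\nu[M'_e\ne M_e]$. So $\|E\|_F\le2\sqrt2\,d_T(M,\mathcal A)$. Finally,
$$\operatorname{val}(F)\le\operatorname{cost}_F(\bar\theta,\bar Y+E)=\Omega+2\langle\bar Y^S,E\rangle+\|E\|_F^2\le\operatorname{val}(F^-)+\big(\sqrt L+\|E\|_F\big)^2.\qquad\blacksquare$$

**Lemma 5.5.** *For every $H$, the probability that no repetition has $\Delta+1\le\tau k/6$ is at most $5e^{-\tau k/3072}$.*

*Proof.* Let $L=\tau k/24$. By Lemma 5.3 and Markov's inequality, $\Pr_{M,\xi}[\Delta\le L]\ge1/2$. Call $\xi$ *good* if $\Pr_M[\Delta\le L]\ge1/4$. Then $\xi$ is good with probability at least $1/4$. The probability that no repetition has a good $\xi$ is at most $(3/4)^{\tau k}\le e^{-\tau k/4}$.

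Otherwise, fix the first good $\xi$. This choice does not depend on $M$. Let $\mathcal A$ be as in Lemma 5.4, and let $s=\sqrt{\tau k/768}$. By Fact 2.3, we have $d_T(M,\mathcal A)<s$ except with probability $4e^{-\tau k/3072}$. Since $2\sqrt2\,s=\sqrt L/2$, Lemma 5.4 then gives
$$\Delta\le\frac{9L}4=\frac{3\tau k}{32}\le\frac{\tau k}6-1.\qquad\blacksquare$$

We can now allow the background to depend on the cut.

**Proof of Theorem 5.1.** The number of repetitions is $O(n^3)$, so Lemma 3.5 gives the running time.

Let $\Xi$ collect the random choices of all repetitions. It is independent of $(H,M)$, so $I((H,\Xi);M)=I(H;M)$. Let $\mathcal E$ be the event that no repetition has $\Delta+1\le\tau k/6$.

Under the product of the laws of $(H,\Xi)$ and $M$, Lemma 5.5 bounds the probability of $\mathcal E$ by $5e^{-k^3/(3072\ell)}$. By Lemma 2.4, its probability under the true law is $O\big((I(H;M)+1)\ell/k^3\big)$.

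Outside $\mathcal E$, Lemma 5.2 provides a hint of strength $\ell$. By Lemma 3.2, the cut is typical with probability $1-o(1)$. When both hold, Lemma 3.5 lists $S$. ∎

**Proof of Theorem 1.2.** Apply Restrict with Decoy, run with parameter $j+1$. Fix a $t$-set $Q\subseteq S$. By Lemma 3.6, the instance $G_Q$ meets the size condition of Theorem 5.1 with probability $1-o(1)$.

The failure bound in that theorem is linear in the mutual information. Averaging over $M_Q$ and using Lemma 3.6 again, the call for $Q$ fails with probability at most
$$o(1)+O\Big(\frac{(I(H;M)+1)\log^{(j+1)}n}{k^3}\Big)=o(1)+O\Big(\frac{\log^{(j+1)}n}{\log^{(j)}n}\Big)=o(1).$$
The total running time is $n^{t+O(j)}=n^{O(j+\log(2/\varepsilon))}$. ∎

## References

[AKS98] N. Alon, M. Krivelevich, B. Sudakov. Finding a large hidden clique in a random graph. *Random Structures & Algorithms*, 1998.

[BBKS24] J. Błasiok, R.-D. Buhai, P. K. Kothari, D. Steurer. Semirandom planted clique and the restricted isometry property. *FOCS*, 2024. arXiv:2404.14159.

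[BC15] R. F. Barber, E. J. Candès. Controlling the false discovery rate via knockoffs. *Annals of Statistics*, 2015.

[BKS23] R.-D. Buhai, P. K. Kothari, D. Steurer. Algorithms approaching the threshold for semi-random planted clique. *STOC*, 2023.

[BLM13] S. Boucheron, G. Lugosi, P. Massart. *Concentration Inequalities*. Oxford University Press, 2013.

[BMNSY18] R. Bassily, S. Moran, I. Nachum, J. Shafer, A. Yehudayoff. Learners that use little information. *ALT*, 2018.

[CSV17] M. Charikar, J. Steinhardt, G. Valiant. Learning from untrusted data. *STOC*, 2017.

[DGP14] Y. Dekel, O. Gurel-Gurevich, Y. Peres. Finding hidden cliques in linear time with high probability. *Combinatorics, Probability and Computing*, 2014.

[Fei21] U. Feige. Introduction to semirandom models. In *Beyond the Worst-Case Analysis of Algorithms*, Cambridge University Press, 2021.

[FK01] U. Feige, J. Kilian. Heuristics for semirandom graph problems. *Journal of Computer and System Sciences*, 2001.

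[GLS88] M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.

[GW25] V. Guruswami, H.-P. Wang. Semirandom planted clique via 1-norm isometry property. arXiv:2506.17916, 2025.

[KV05] A. Kalai, S. Vempala. Efficient algorithms for online decision problems. *Journal of Computer and System Sciences*, 2005.

[Mar21] J. Mardia. Is the space complexity of planted clique recovery the same as that of detection? *ITCS*, 2021.

[MMT20] T. McKenzie, H. Mehta, L. Trevisan. A new algorithm for the robust semi-random independent set problem. *SODA*, 2020.

[Ste17] J. Steinhardt. Does robustness imply tractability? A lower bound for planted clique in the semi-random model. arXiv:1704.05120, 2017.

[Tal95] M. Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. *Publications Mathématiques de l'IHÉS*, 1995.

[Ver18] R. Vershynin. *High-Dimensional Probability*. Cambridge University Press, 2018.

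[XCS10] H. Xu, C. Caramanis, S. Sanghavi. Robust PCA via outlier pursuit. *NIPS*, 2010.
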